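\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\e{\varepsilon}
\def\E{\mbox{{\bf E}}}
\def\whp{{\bf whp}}
\def\Hnp{H_{n,p}^{(k)}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\cQ{{\cal Q}}
\def\cT{{\cal T}}

\begin{document}
\title{An Algorithmic Threshold for Tight Hamilton Cycles\\ in Random Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tight Hamilton cycles appear in the random $k$-uniform hypergraph at edge probability $e/n$, and Dudek and Frieze asked whether they can be found efficiently at this density. We show that for every $k\ge3$ the search problem has a threshold of its own, of order $(\log n/\log\log n)^2/n$. Above it we give a polynomial time algorithm; the best previous one required order $(\log n)^3/n$. Below it, every online algorithm that stores $O(n)$ edges fails. This class contains our algorithm, so the order is exact for it. Every stable algorithm fails as well, including every polynomial of degree at most $n/\log^7 n$.
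\end{abstract}

\section{Introduction}
In the random graph $G_{n,p}$, a Hamilton cycle can be found in polynomial time as soon as one is likely to exist, see \cite{AV} and \cite{BFF}. For hypergraphs the existence question is by now well understood, but the proofs that reach the threshold give no way of finding the cycle. In this paper we identify an obstruction to finding it and determine the order of the density at which online algorithms overcome this obstruction.

Fix $k\ge 3$. We identify a $k$-uniform hypergraph on $[n]$ with its edge set. The random hypergraph $\Hnp$ contains each $k$-subset of $[n]$ independently with probability $p$. A {\em tight path} is a sequence of at least $k$ distinct vertices, and its edges are the sets of $k$ consecutive vertices. A {\em tight Hamilton cycle} is defined in the same way from a cyclic order of $[n]$. Its threshold was found by the second moment method.

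\begin{theorem}[Dudek and Frieze \cite{DF} for $k\ge4$, Narayanan and Schacht \cite{NaS} for $k=3$]
Let $\delta>0$ be fixed. Then \whp\footnote{That is, with probability tending to $1$ as $n\to\infty$.} $\Hnp$ has a tight Hamilton cycle if $p\ge(1+\delta)e/n$, and has none if $p\le (1-\delta)e/n$.
\end{theorem}

Dudek and Frieze asked for a polynomial time algorithm at these densities (see also \cite[Problem 65]{Fbib}). Allen, B\"ottcher, Kohayakawa and Person \cite{ABKP} gave one for $p\ge n^{-1+\delta}$, and Nenadov and \v{S}kori\'c \cite{NeS} gave a quasipolynomial one for $p\ge c(\log n)^8/n$. As far as we know, the best result to date is the following.

\begin{theorem}[Allen, Koch, Parczyk and Person \cite{AKPP}]\label{th:AKPP}
There are a constant $c=c(k)$ and a deterministic polynomial time algorithm that \whp\ finds a tight Hamilton cycle in $\Hnp$ if $p\ge c(\log n)^3/n$.
\end{theorem}

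One might expect the logarithms to be an artifact of the proof. We show that two of the three are needed, up to powers of $\log\log n$, by two broad classes of algorithms. Neither class has any restriction on running time. Throughout the paper
$$L=\frac{\log n}{\log\log n}.$$

An {\em online algorithm} first chooses $J\le n$ and $p_1,\dots,p_J$ with $\prod_j(1-p_j)=1-p$. The input is presented as the union of independent {\em layers} $H^j\sim H^{(k)}_{n,p_j}$, as in the usual multiple exposure. A {\em probe} $(e,j)$ reveals whether $e\in H^j$, and no probe may be repeated. The algorithm works in rounds and keeps a {\em store} of edges, initially empty. In each round it makes any positive number of probes, adaptively. It may then add to the store up to $n/L^2$ of the edges found by the probes of that round, and discard any stored edges. It has {\em capacity} $B$ if the store never holds more than $Bn$ edges, and it succeeds if the final store contains a tight Hamilton cycle. This describes greedy and absorbing procedures, such as that of Theorem~\ref{th:AKPP}, which expose the hypergraph as they go and keep a few edges from each search.

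A stable algorithm may look at the whole input. Put $\e=(\log n)^5/n$. Let $H\sim\Hnp$, and obtain $H'$ from $H$ by resampling each $k$-set independently with probability $\e$. This destroys only about $\log^5n$ edges of a given Hamilton cycle. Let $\cA$ map a hypergraph and an independent random seed to a real vector indexed by the $k$-sets. We call $\cA$ {\em stable} if, using the same seed twice, \whp
$$\|\cA(H)-\cA(H')\|_2^2\le n/(9L^2).$$
We say that $\cA$ succeeds if $\|\cA(H)-{\bf 1}_C\|_2^2\le n/(9L^2)$ for some tight Hamilton cycle $C\subseteq H$. When the output is a set of edges, these squared norms are the sizes of symmetric differences.

\begin{theorem}\label{thm:main}
For all $k\ge3$ and $B\ge1$ there are positive constants $c_0=c_0(k,B)$ and $c_1=c_1(k)$ such that the following hold.
\begin{enumerate}[(i)]
\item If $p\ge c_1L^2/n$, then a randomized polynomial time algorithm finds a tight Hamilton cycle in $\Hnp$ \whp. This algorithm is online with capacity $2$.
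\item If $p\le c_0L^2/n$, then every online algorithm with capacity $B$ fails \whp.
\item If $p\le c_0L^2/n$, then every stable algorithm fails \whp.
\end{enumerate}
\end{theorem}

Thus the threshold for online algorithms has order exactly $L^2/n$, and for both classes the answer to the question of Dudek and Frieze is negative for tight cycles.

\begin{remark}
Part (iii) covers low degree polynomials in the sense of \cite{GJW}. Suppose that each coordinate of $f$ is a polynomial of degree at most $D=n/\log^7n$ in the edge indicators, and that $\E\|f(H)\|_2^2=O(n)$. In the $p$-biased Fourier basis,
$$\E\|f(H)-f(H')\|_2^2=2\sum_S\big(1-(1-\e)^{|S|}\big)\|\hat f(S)\|_2^2\le 2\e D\,\E\|f(H)\|_2^2=o(n/L^2).$$
So $f$ is stable, and it stays stable if each coordinate is rounded by a fixed Lipschitz function.
\end{remark}

\begin{remark}
Parts (ii) and (iii) are unconditional, but they do not rule out all polynomial time algorithms; see \cite{LS} for the limits of stability arguments. We do not claim that the algorithm in (i) is stable.
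\end{remark}

Part (iii) comes from a statement that does not mention algorithms: in a slowly changing random hypergraph, a tight Hamilton cycle has to make large jumps.

\begin{theorem}\label{thm:jump}
There is $c_0=c_0(k)>0$ such that the following holds for $p\le c_0L^2/n$ and large $n$. Let $T=2\lceil 5n/\log^3n\rceil$, let $H_0\sim\Hnp$, and obtain $H_{t+1}$ from $H_t$ by resampling each $k$-set with probability $\e$. With probability at least $1-2e^{-n/L^3}$, there are no tight Hamilton cycles $C_t\subseteq H_t$, $0\le t\le T$, with $|C_{t+1}\setminus C_t|\le n/L^2$ for all $t<T$.
\end{theorem}

Here is where $L^2$ comes from. A greedy path gets stuck with about $1/p$ vertices left. To finish, one prepares a reservoir of vertices, each of which may be used or skipped. An absorber for one such vertex consists of order $L$ paths of length of order $L$, so there is room for about $n/L^2$ absorbers. Our algorithm follows the absorbing method \cite{RRS}, with the spike path absorbers of \cite{AKPP} (which build on \cite{ABKP,Mo,NeS}) and the online sprinkling of Ferber and Vu \cite{FV}. Its new ingredient is a search with lookahead that needs a reservoir of only $O(1/p)$ vertices.

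The main new ingredient of the paper is a converse, the rigidity lemma (Lemma~\ref{lem:rigid}). It says roughly that the nearly spanning paths in {\em any} $O(n)$ edges of the random hypergraph can leave only $\exp(O(n/L^2))$ different sets of vertices uncovered. Its proof is in the spirit of the container method \cite{KW}. The way we use it comes from work on the overlap gap property \cite{GS,GJW}. We select a sequence of solutions as in Wein \cite{W} and Bresler and Huang \cite{BH}, and we use the correlation argument of Huang and Sellke \cite{HS}. Stopping time arguments against online algorithms appear in \cite{GKW}.

We prove part (i) in Section~\ref{sec:alg}, the lower bounds in Section~\ref{sec:lower}, and the rigidity lemma in Section~\ref{sec:rigid}. We assume that $n$ is large and omit unimportant floors and ceilings. Implicit constants depend only on $k$ and, where present, $B$.

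\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:alg}
Let $r=k-1$, and write $\bar a$ for the reverse of an $r$-tuple $a$. A {\em link} between disjoint $r$-tuples $a$ and $a'$ is a tight path that starts with $a$ and ends with $\bar a'$.

The algorithm has two phases. The first uses $J_1=\log^{3/2}n$ layers of density $q_1=b/n$, where $b=(\log n)^{1/(20k)}$. The second uses $J_2=(k+1)!$ layers of a density $q_2=\Theta(L^2/n)$ specified below. Since $J_1q_1+J_2q_2=O(L^2/n)$, for large $c_1$ one further unused layer brings the density up to $p$. Given only $\Hnp$, we can generate the layers by assigning to each edge a nonempty set of layers with the appropriate conditional distribution.

The $j$th probe of a $k$-set within a phase is made in the $j$th layer of that phase. We analyze Phase $i$ as if it had infinitely many layers, so that each probe is an independent trial with success probability $q=q_i$. We then check that \whp\ no $k$-set is probed more than $J_i$ times. The algorithm gives up if any of the size estimates below fails.

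Both phases grow search trees. Each {\em node} has a {\em word}, which is a sequence of distinct vertices, and a {\em head}, which is an $r$-tuple. At a root the word equals the head. To {\em expand} a node with head $(h_1,\dots,h_r)$ into a set $W$, we probe $\{h_1,\dots,h_r,w\}$ for every $w\in W$ outside its word. Each success gives a child, whose word has $w$ appended and whose head is $(h_2,\dots,h_r,w)$. We keep some of the children, and only these count as nodes. No node is expanded twice. In a {\em plain} tree the words are tight paths. In a {\em spike} tree we also reverse the heads after every $r$ generations. In both cases the head consists of $r$ of the last $2r$ vertices of the word.

A {\em pattern} is a sequence of at most $2r$ symbols, each a vertex or a star, which begins with a vertex. A node {\em matches} a pattern if its word ends with that pattern, where a star stands for any vertex.

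\begin{lemma}\label{lem:load}
Suppose that $q\ge1/n$, that we grow trees with at most $\Lambda$ nodes in total, and that each vertex lies in $O(\log n)$ roots. With probability $1-O(n^{-2})$, every pattern with $j$ vertices and $s$ stars is matched by $O\big((nq)^s(\Lambda q^j+\log n)\big)$ nodes.
\end{lemma}

\begin{proof}
Let $N(\pi)$ count the nodes that match $\pi$, with $N(\emptyset)\le\Lambda$. Each pattern is matched by $O(\log n)$ roots. Every other node that matches $\pi w$ comes from a success in one of at most $N(\pi)$ probes. For $\pi*$ there are at most $nN(\pi)$ such probes. We know whether a probe is of this kind before we make it. By Chernoff's inequality, with probability $1-n^{-3k}$ the first $m$ probes of this kind give $O(mq+\log n)$ successes. The bound follows by induction on the length of the pattern and a union bound over the $O(n^{2r})$ patterns.
\end{proof}

\begin{lemma}\label{lem:meet}
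Suppose that $1/n\le q\le n^{-1/2}$ and $S^2q^r\ge\log^4n$. We are given $S$ left nodes and $S$ right nodes, and no left word meets a right word. Suppose that for $1\le j\le r$, each sequence of $j$ vertices begins the reversed head of at most $D_j=(Sq^j+\log n)\log n$ right nodes. Then with probability $1-O(n^{-2})$, by creating $O((nq)^rS)$ further nodes, we find a left head $a$ and a right head $a'$ such that $a\bar a'$ is a tight path.
\end{lemma}

\begin{proof}
Expand the left nodes for $r$ generations into the set of vertices of the right words, keeping all children. By Chernoff's inequality we may assume that generation $j$ has at most $(2nq)^jS$ nodes. Let $X_j$ count the pairs of a node in generation $j$ and a right node whose reversed head begins with the $j$ newly added vertices. Then $X_0=S^2$. Given the past, $X_j$ is a sum of independent indicators with weights in $[0,D_j]$, and its mean is $qX_{j-1}$. Since $S^2q^j/D_j\ge\frac12\log^2n$, Chernoff's inequality gives $X_j\ge (q/2)^jS^2$ for all $j\le r$ with the required probability. In particular $X_r>0$.
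\end{proof}

\medskip
\noindent\textbf{Phase 1: the reservoir.}
Here $q=b/n$ and $S=q^{-r/2}\log^2n$. At least $n/2$ vertices will be unused at all times.

To {\em connect} two disjoint $r$-tuples, split the unused vertices into two halves. Take $\log n$ copies of each tuple as roots, and grow the two sides into the two halves. A generation of $N$ nodes has at least $bN/5$ children in expectation, and we keep $\min\{bN/10,S\}$ of them. This fails with probability $e^{-\Omega(b\log n)}$. We stop after $hr$ generations, where $h=O(L)$ is the least integer for which the generation size has reached $S$. Each side then has $O(S)$ nodes in all.

Prescribing the first $j$ vertices of a reversed head amounts to prescribing a pattern with $j$ vertices and fewer than $r$ stars. So Lemma~\ref{lem:load}, applied to the right side, verifies the hypothesis of Lemma~\ref{lem:meet}, and the two sides meet with probability $1-O(n^{-2})$. Plain trees give a link with $O(L)$ vertices. Spike trees give disjoint $r$-tuples $a_1,\dots,a_t$, where $t=2h+2$ and $a_1,a_t$ are the given tuples, such that every $a_i\bar a_{i+1}$ is a tight path.

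To build an absorber, first grow plain trees from an unused $r$-tuple for $k$ generations, in the same way. This gives a tight path on $2r+1$ vertices, which we write as $a_1v\bar a_t$. Connect $a_1$ and $a_t$ by spike trees. Then, for $2\le i\le t/2$, find a link between $\bar a_i$ and $\bar a_{t+2-i}$. Writing $\sim$ for the interior of a link, we obtain two tight paths
\begin{align*}
&a_1\,\bar a_2\sim a_t\,\bar a_{t-1}\sim a_3\,\bar a_4\sim\ \cdots\ \bar a_{t/2+1},\\
&a_1\,v\,\bar a_t\sim a_2\,\bar a_3\sim a_{t-1}\,\bar a_{t-2}\sim\ \cdots\ \bar a_{t/2+1}.
\end{align*}
Both traverse the links in the order $i=2,\dots,t/2$. They have the same first and last $r$-tuples, and their vertex sets differ only in $v$. We join each new absorber to the previous one by one more link.

An absorber together with this link has at most $KL^2$ vertices and at most $KL^2$ edges, for some $K=K(k)$. We build $2\rho$ absorbers, one in each round, where $\rho=n/(4KL^2)$. This needs $O(n/L)$ connections, so \whp\ they all succeed. Let $R$ be the set of the $2\rho$ vertices $v$. We have stored at most $n/2$ edges. They contain a tight path $P_0$ on at most $n/2$ vertices which can be rerouted to skip any given subset of $R$, with the same first and last $r$-tuples.

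The phase creates $\Lambda=O(b^rSn/L)$ nodes, and each vertex lies in $O(\log n)$ roots. As $r\ge2$, we have $\Lambda q^r=O(b^{r+1}(\log n)^2/L)$. By Lemma~\ref{lem:load}, \whp\ each $r$-tuple is the head of $O(b^{2r+1}(\log n)^2/L)=o(J_1)$ nodes. Hence no $k$-set is probed more than $J_1$ times.

\medskip
\noindent\textbf{Phase 2: the remaining vertices.}
Let $q=q_2=32/\rho$. Split $R$ into sets $R_1,R_2$ of size $\rho$, and split the vertices outside $P_0$ into sets $Y_1,Y_2$ of size at least $n/5$. Suppose that $P_0$ starts with $a$ and ends with $a'$. We grow one plain tree from $a'$ into $Y_1\cup R_1$, and another from $\bar a$ into $Y_2\cup R_2$. Define
$$w_y=\left\lceil\frac{\log^{3/2}n}{\max\{1,yq\}}\right\rceil\quad(y\ge0),\qquad j_y=\min\{j\ge0:\ 2^jyq\ge4\}\quad(y\ge1).$$
Then $w_{|Y_i|}=1$ and $w_{y-1}\le2w_y$. Moreover,
\begin{equation}\label{eq:j}
\sum_{y\ge1}j_y=\sum_{j\ge0}|\{y\ge1:\ 2^jyq<4\}|\le 8/q=\rho/4.
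\end{equation}

Tree $i$ is grown in stages $y=|Y_i|,\dots,1$. Stage $y$ starts with $w_y$ nodes, each of whose words misses exactly $y$ vertices of $Y_i$. We expand into $R_i$ for $j_y$ generations, doubling the number of nodes each time. We then expand into $Y_i$ and keep $w_{y-1}$ children.

By \eqref{eq:j}, every word misses at least $\rho/2$ vertices of $R_i$. So in a doubling step each node has at least $16$ children in expectation. Such steps occur only if $yq<4$, and then there are at least $\frac14\log^{3/2}n$ nodes. In the last step of the stage the expected number of children is
$$2^{j_y}w_yyq\ge\max\{4w_y,\ \log^{3/2}n\}.$$
Hence each step fails with probability $\exp(-\Omega(\log^{3/2}n))$.

Each stage is one round, at the end of which we store the new edges on the surviving words. For tree $i$ this adds in total at most
$$\sum_yw_{y-1}(j_y+1)\le|Y_i|+O\big(q^{-1}\log(nq)\log^{3/2}n\big)=|Y_i|+o(n)$$
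edges to the store.

After the last stage every surviving word in tree $i$ contains $Y_i$. In one final round we continue doubling into $R_i$, for $O(\log n)$ generations, until the last generation of each tree has $S=n^{r/2}\log^2n$ nodes. The stages created $O(\sum_y2^{j_y}w_y)=O(n\log n)$ nodes, so each tree has $O(S)$ nodes. By Lemmas~\ref{lem:load} and~\ref{lem:meet} the trees meet \whp; the patterns needed here have no stars. We obtain a tight path from $a'$ to $a$ whose interior consists of $Y_1\cup Y_2$ and a set $R'\subseteq R$, and we store its $O(\log n)$ new edges. Rerouting $P_0$ to skip $R'$ gives a tight Hamilton cycle.

This phase creates $n^{r/2+o(1)}$ nodes, and $r-1\ge r/2$. By Lemma~\ref{lem:load}, \whp\ each sequence of $r-1$ vertices ends at most $n^{o(1)}$ words. Then only $n^{o(1)}$ probes can produce a given head. The probability that the first $n^{o(1)}$ such probes give more than $k$ successes is at most $n^{-k-1+o(1)}$. So \whp\ each $r$-tuple is the head of at most $k+1$ nodes, roots included, and each $k$-set is probed at most $(k+1)!=J_2$ times.

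The store never exceeds $2n$ edges, each round adds $O(\log^3n)$ edges, and the total number of probes is polynomial. This proves part (i) of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}(ii) and (iii)}\label{sec:lower}
From now on
$$u=n/L^2,\qquad z=n/L^3,\qquad p_*=(\log n)^5/n.$$
A {\em ridge} is a set of $k-1$ vertices. Two distinct edges are {\em adjacent} if they contain a common ridge, and the {\em components} of a hypergraph are taken with respect to this adjacency. A {\em ring} is a cyclic sequence of distinct edges such that consecutive edges are adjacent and no vertex lies in all of them. We write $V(G)$ for the union of the edges of $G$.

Let $I(G)$ be the bipartite incidence graph between the edges of $G$ and the ridges they contain. To avoid confusion, we call its vertices {\em nodes} and its edges {\em incidences}. Let $\beta(G)$ be the dimension of its cycle space.

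A $k$-set $e\notin G$ is {\em closing} for $G$ if at least two of its ridges lie in edges of $G$. Adding $e$ increases $\beta(G)$ by at most $k$ if $e$ is closing, and does not change it otherwise. We will use the following observation twice:
\begin{equation}\label{eq:closing}
\begin{array}{c}
\text{if $G$ has maximum degree at most $2n^{1/4}$ and $f\in G$,}\\
\text{then at most $n^{1/3}$ closing $k$-sets are adjacent to $f$.}
\end{array}
\end{equation}
Indeed, let $e$ be such a set and let $e\setminus f=\{x\}$. Every ridge of $e$ other than $e\cap f$ contains $x$ and, as $k\ge3$, a vertex of $f$. So $x$ lies in an edge of $G$ that meets $f$, which leaves $O(n^{1/4})$ choices for $e$.

Let $K_0=K_0(k)$ be a large constant. We call a hypergraph $F$ {\em tame} if it has the following three properties.
\begin{enumerate}[(T1)]
\item One can delete at most $z$ edges from $F$ so that no ring of length at most $L/20$ remains.
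\item If $G\subseteq F$ has maximum degree at most $n^{1/4}$ and has $a$ components, then
$$\beta(G)\le K_0(a+|G|/L+z).$$
\item Let $W_1,\dots,W_t$, $t\le n$, be disjoint nonempty subsets of $F$, each with at most $L^3$ edges and with $M$ edges in total. Let $Z_i\subseteq[i-1]$ with $|Z_i|\le|W_i|$. Then
$$\sum_{i=1}^t\Big(|Z_i|+\Big|V(W_i)\setminus\bigcup_{j\in Z_i}V(W_j)\Big|\Big)\ge M-K_0(M/L+z).$$
\end{enumerate}
Subsets of tame hypergraphs are tame. We call $F$ {\em $B$-sparse} if it is tame, has maximum degree at most $n^{1/4}$, has at most $nL$ edges, and satisfies $|F|\le Bn$ or $\beta(F)\le Bn/L$. Finally, let
$$\cD(F)=\{C\setminus F:\ C\text{ is a tight Hamilton cycle on $[n]$ and } u\le|C\setminus F|\le3u\}.$$
Here $C$ ranges over the cycles of the complete hypergraph.

The lower bounds rest on two lemmas, whose proofs we postpone.

\begin{lemma}\label{lem:tame}
If $p\le p_*$, then $\Hnp$ is tame with probability at least $1-e^{-z}$.
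\end{lemma}

\begin{lemma}\label{lem:complete}
For every $B$ there is $c_0\in(0,1)$ such that if $p\le c_0L^2/n$ and $F$ is $B$-sparse, then
$$\sum_{D\in\cD(F)}p^{|D|}\,n^{(\beta(F\cup D)-\beta(F))/(4k)}\le e^{-u}.$$
\end{lemma}

\medskip
\noindent\textbf{Proof of (ii).}
We may fix the random seed of the algorithm. Put $p_0=c_0L^2/n$ and let $F_i$ be the store after round $i$. Obtain $F_i'$ from $F_i$ by deleting all edges at vertices of degree greater than $n^{1/4}$. There are at most $kBn^{3/4}$ such vertices, so a tight Hamilton cycle has at most $s=k^2Bn^{3/4}$ edges in $F_i\setminus F_i'$.

Suppose that the final store contains a tight Hamilton cycle $C$, and let $i$ be the last round with $|C\setminus F_i|\ge u$. Then $|C\setminus F_i|\le2u$. Hence $D=C\setminus F_i'$ belongs to $\cD(F_i')$ and satisfies $|D\cap F_i|\le s$. Every edge of $D\setminus F_i$ is found by a probe made after round $i$.

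Now fix $i$ and condition on the first $i$ rounds. Each $k$-set lies in a layer where it has not yet been probed with probability at most $p_0$, and these events are independent. If $F_i$ is tame, then $F_i'$ is $B$-sparse. By Lemma~\ref{lem:complete}, the probability that a set $D$ as above exists is then at most
$$\sum_{D\in\cD(F_i')}p_0^{|D|-s}\le p_0^{-s}e^{-u}\le e^{-u/2}.$$
There are at most $n^{k+1}$ rounds. By Lemma~\ref{lem:tame}, the algorithm succeeds with probability at most $e^{-z}+n^{k+1}e^{-u/2}=o(1)$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:jump}.}
Take $c_0$ from Lemma~\ref{lem:complete} with $B=16k$, and note that $np\le\log^2n$. Let
$$\tau=\frac{3\log\log n}{\e},\qquad N=\frac{3n\log\log n}{u},$$
so that $N\tau\le T$. We first exclude three unlikely events.

First, the union $H_0\cup\dots\cup H_T$ is a binomial random hypergraph of density at most $p(1+\e T)\le p_*$. So it is tame with probability at least $1-e^{-z}$.

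Second, let $t\ge\tau$. Given that a $k$-set lies in $H_t$, it lies in $H_0\cup\dots\cup H_{t-\tau}$ with probability at most $(1-\e)^\tau+p_*\le2/\log^3n$. Hence the probability that for some such $t$ a tight Hamilton cycle of $H_t$ has fewer than $u$ edges outside $H_0\cup\dots\cup H_{t-\tau}$ is at most
\begin{equation}\label{eq:forget}
T(np)^n2^n(2/\log^3n)^{n-u}\le e^{-n}.
\end{equation}

Third, a {\em ladder} of length $i$ consists of a tight Hamilton cycle $F_0$ on $[n]$, times $t_1,\dots,t_i\in[T]$, and hypergraphs $F_j=F_{j-1}\cup D_j$ for $1\le j\le i$, where $F_{j-1}$ is $16k$-sparse and $D_j\in\cD(F_{j-1})$. It {\em appears} if $F_0\subseteq H_0$ and $D_j\subseteq H_{t_j}$ for all $j$. The sets $F_0,D_1,\dots,D_i$ are disjoint, so this has probability $p^{|F_i|}$. Since $\beta(F_0)=1$, applying Lemma~\ref{lem:complete} $i$ times gives
$$\sum_{\text{ladders of length }i}p^{|F_i|}\,n^{(\beta(F_i)-1)/(4k)}\le e^{2n\log\log n}\,(Te^{-u})^i.$$
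For $i=N$ the right side is at most $e^{-2n}$. If $\beta(F_i)>16kn/L$, then the power of $n$ on the left exceeds $e^{3n\log\log n}$. So with probability at least $1-e^{-n}$ no ladder of length $N$ appears, and every shorter ladder that appears has $\beta(F_i)\le16kn/L$.

Suppose that none of the three unlikely events occurs and that the cycles $C_t$ exist. Put $F_0=C_0$ and $t_0=0$. For $1\le j\le N$, let $t_j$ be the first time after $t_{j-1}$ at which $D_j=C_{t_j}\setminus F_{j-1}$ has at least $u$ edges, and put $F_j=F_{j-1}\cup D_j$. By the event in \eqref{eq:forget}, this time exists and $t_j\le t_{j-1}+\tau$. Since consecutive cycles are close, $|D_j|\le2u$.

Each $F_j$ is tame, has at most $n+2uN\le nL$ edges, and has maximum degree at most $k(N+1)\le n^{1/4}$. By induction on $j$ we obtain a ladder of length $j$ that appears, and for $j<N$ this makes $F_j$ $16k$-sparse. Thus a ladder of length $N$ appears, a contradiction. \qed

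\medskip
\noindent\textbf{Proof of (iii).}
Suppose that a stable algorithm succeeds with probability at least a constant $\delta>0$, for infinitely many $n$. The resampling operator is positive semidefinite, so the algorithm succeeds on both $H$ and $H'$ with probability at least $\delta^2$. Let $\psi(H,H')$ be the indicator that it succeeds on both and that $\|\cA(H)-\cA(H')\|_2^2\le u/9$. We can fix the seed so that $\E\psi(H,H')\ge\delta^2/2$.

Let $\mu$ be the law of $\Hnp$ and let $\kappa$ be the transition matrix of the resampling chain. By reversibility, the matrix
$$Q(G,G')=\mu(G)^{1/2}\kappa(G,G')\psi(G,G')\mu(G')^{-1/2}$$
is symmetric. The vector $v=\mu^{1/2}$ has unit length and $T$ is even. The spectral theorem and Jensen's inequality give
$$\E\prod_{t<T}\psi(H_t,H_{t+1})=\langle v,Q^{T}v\rangle\ge\langle v,Qv\rangle^T\ge(\delta^2/2)^T=e^{-o(z)}.$$
When the product equals $1$, the triangle inequality gives tight Hamilton cycles $C_t\subseteq H_t$ with $|C_t\triangle C_{t+1}|\le u$. This contradicts Theorem~\ref{thm:jump}. \qed

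\begin{proof}[Proof of Lemma~\ref{lem:tame}]
We may take $p=p_*$. We show that each property fails with probability $o(e^{-z})$.

(T1) Go around a ring of length $s$, keeping the vertices of the current edge in $k$ slots. Each step overwrites one slot. Every slot is overwritten at some point, because no vertex lies in all edges. So the $s$ pairs (slot, new vertex) determine the final contents of the slots, which form the starting edge. Hence there are at most $k!(kn)^s$ rings of length $s$ on $[n]$, and the expected number of rings of length at most $L/20$ is at most $n^{1/4+o(1)}$. The probability that $j=z/L$ of them are edge disjoint is at most $n^{j/3}/j!\le n^{-j/2}=o(e^{-z})$. Otherwise we delete the edges of a maximal edge disjoint family.

(T2) Let $|G|=M$. List $G$ one component at a time, in breadth first order. Each edge other than the $a$ starting edges is adjacent to an earlier parent, and the positions of the parents are nondecreasing. Let $g$ be the number of edges that are closing for the set of earlier edges, so that $\beta(G)\le kg$. There are at most $3^M$ ways to mark the starting and closing positions, and at most $4^M$ ways to choose the positions of the parents. An edge with a given parent has at most $kn$ choices, and at most $n^{1/3}$ if it is closing, by \eqref{eq:closing}. So the expected number of lists with parameters $M,a,g$ is at most
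$$12^Mn^{ka}(kn)^Mn^{-g/2}p_*^M\le n^{6M/L+ka-g/2}.$$
This is at most $n^{-z}$ when $g\ge2(6M/L+ka+z)$. Now sum over the polynomially many values of the parameters.

(T3) Let $\nu$ be the sum on the left side. There are $L^{O(M)}$ choices for the sizes of all the sets involved. The elements of the sets $Z_i$ and $V(W_i)\setminus\bigcup_{j\in Z_i}V(W_j)$ can be chosen in at most $n^\nu$ ways. Given these and $W_1,\dots,W_{i-1}$, the edges of $W_i$ lie inside a known set of $O(L^6)$ vertices, so each has $L^{O(1)}$ choices. The expected number of configurations with parameters $t,M,\nu$ is therefore at most
$$L^{O(M)}n^\nu p_*^M\le n^{\nu-M+O(M/L)}.$$
For large $K_0$ this is at most $n^{-z}$ whenever (T3) is violated, and we again sum over the parameters.
\end{proof}

\section{Rigidity}\label{sec:rigid}
A {\em path system} is the edge set of a collection of vertex disjoint tight paths. Its {\em ends} are the first and last edges of these paths, taken as a multiset, so that a path with one edge contributes that edge twice. It {\em misses} the vertices of $[n]$ that lie in none of its edges. The following lemma is deterministic.

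\begin{lemma}\label{lem:rigid}
Fix $B\ge1$. Let $F$ be tame, with $|F|\le nL$, $\beta(F)\le Bn/L$, maximum degree at most $n^{1/4}$, and no ring of length at most $L/20$. Let $\cP$ be a family of path systems in $F$ with the same ends, each having at most $Bu$ paths and missing at most $Bu$ vertices. Then
$$|\{V(P):\ P\in\cP\}|\le e^{O(u)}.$$
\end{lemma}

The trivial bound is $e^{O(u\log L)}$, so the lemma saves a factor of $\log L$ in the exponent. We first show that this is enough.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $F^-$ be obtained from $F$ by the deletion in (T1). Consider $D=C\setminus F\in\cD(F)$. Suppose that $D$ has $d$ edges, which form $m$ maximal runs of consecutive edges of $C$. Delete from $C$ each edge outside $F^-$, together with the $k$ edges that follow it. What remains is a path system $P\subseteq F^-$. It has at most $m+z\le4u$ paths and misses $O(u)$ vertices.

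For given $m$, the number of choices for the ends of $P$ is at most
$$\sum_{i\le2(m+z)}\binom{2nL}{i}\le\Big(\frac{enL}{z}\Big)^{2(m+z)}\le L^{10(m+z)}.$$
Fix the ends, and let $F'$ be the union of all the systems $P$ that arise with these ends. Each component of $F'$ contains an end. So $\beta(F')=O(n/L)$, by (T2) if $|F|\le Bn$ and by monotonicity otherwise. Lemma~\ref{lem:rigid}, applied to $F'$ with a larger constant, leaves $e^{O(u)}$ choices for $V(P)$.

Let $X$ consist of the vertices missed by $P$ and the vertices of its ends. Then $|X|=O(u)$. A vertex outside $X$ lies in $k$ edges of $P$, and hence in no other edge of $C$. So $V(D)\subseteq X$.

Next choose the $m$ edges of $F$ that precede the runs along $C$, in at most $L^{5(m+z)}$ ways, and take them in lexicographic order. List $D$ run by run. Let $g$ be the number of edges in the list that are closing for the union of $F$ and the earlier edges. Then $\beta(F\cup D)-\beta(F)\le kg$. The last edge of a run shares different ridges with its two neighbours on $C$, so it is closing. Hence $g\ge m$.

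There are at most $4^d$ ways to mark the positions that start a run and the closing positions. Each edge of the list lies in $X$ and is adjacent to a known edge. So it has at most $Ku$ choices, for a constant $K=K(k,B)\ge1$. By \eqref{eq:closing}, a closing edge has at most $n^{1/3}\le Ku\,n^{-1/2}$ choices. The sum in the lemma is therefore at most
$$\sum_{u\le d\le3u}\ \sum_{1\le m\le g\le d}e^{O(u)}L^{15(m+z)}(4Kup)^d\,n^{-g/2}\,n^{g/4}.$$
We have $L^{15m}\le n^{g/4}$, $L^{15z}=e^{o(u)}$ and $up\le c_0$. For small enough $c_0$ the sum is at most $e^{O(u)}(4Kc_0)^u\le e^{-u}$.
\end{proof}

The proof of Lemma~\ref{lem:rigid} uses the fact that it takes a ring to change how a vertex is covered.

\begin{lemma}\label{lem:ring}
Let $P$ and $Q$ be path systems with the same ends. Suppose that $f\in P$ contains a vertex $x$ that lies in no edge of $P\cap Q$. Then $f$ lies on a ring in $P\cup Q$, each of whose edges belongs to $P\triangle Q$ or is adjacent to an edge of $P\triangle Q$.
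\end{lemma}

\begin{proof}
Call the edges of $P\cap Q$ {\em common}. Join two common edges if they intersect, and call the resulting connected classes {\em blocks}. Along a path of $P$, a block is a maximal sequence of successive common edges in which each meets the next. A common edge $e$ is neither first nor last in its block if and only if there are common edges $e',e''$ such that neither of $e\cap e'$ and $e\cap e''$ contains the other. This condition depends only on $P\cap Q$. So each block has the same extreme edges along $P$ as along $Q$.

A {\em gap} of $P$ is the part of a path of $P$ from the last edge of one block to the first edge of the next. Its two terminal edges are disjoint, and its inner edges lie in $P\setminus Q$. Define the gaps of $Q$ likewise. All ends are common edges. The number of gaps of $P$ that terminate at a common edge $e$ is the number of times $e$ is extreme in its block (two, if it is the whole block) minus its multiplicity as an end. This number is the same for $Q$.

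Consider the multigraph on $P\cap Q$ in which every gap of $P$ and every gap of $Q$ joins its terminal edges. All its degrees are even, so every gap lies on a cycle. The gaps on such a cycle together form a ring of the required kind.

Finally, $f$ is not common, so it lies between two successive common edges $e',e''$ of its path. If these intersected, then $x\in f\subseteq e'\cup e''$, which is impossible. So $f$ is an inner edge of a gap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We may assume that $F$ is the union of the members of $\cP$. For $P\in\cP$, let $\hat P\subseteq I(F)$ consist of the incidences $(e,e\cap f)$ and $(f,e\cap f)$, over all consecutive edges $e,f$ of $P$. In $\hat P$ each ridge has degree $0$ or $2$. An edge that is not an end has degree $2$ if it lies in $P$ and degree $0$ otherwise. The degree of an end does not depend on $P$. Hence
\begin{equation}\label{eq:even}
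\text{all degrees in $\hat P\triangle\hat Q$ are even, for all $P,Q\in\cP$.}
\end{equation}

We will split $\cP$ repeatedly. For a nonempty subfamily $\cQ\subseteq\cP$, let $A=A(\cQ)$ be the set of edges that lie in some but not all members of $\cQ$, and let $M=|A|$. Let $A^+$ consist of $A$ and those edges that lie in all members and are adjacent to an edge of $A$. A ridge lies in at most two edges of a path system, so $|A^+|\le(2k+1)M$. Let $A^*$ be the union of the components of $A^+$ with more than $L/20$ edges. There are $O(M/L)$ such components. By (T2) and the bound on $\beta(F)$,
\begin{equation}\label{eq:beta}
\beta(A^*)=O\big(\min\{M,n\}/L+z\big).
\end{equation}
For $P,Q\in\cQ$ the ring of Lemma~\ref{lem:ring} lies in $A^+$, and it has more than $L/20$ edges. Therefore
\begin{equation}\label{eq:active}
\text{if $P,Q\in\cQ$ and $f\in P$ has a vertex in no edge of $P\cap Q$, then $f\in A\cap A^*$.}
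\end{equation}

Let $\Gamma$ be the union of the graphs $\hat P\triangle\hat Q$ over $P,Q\in\cQ$, without isolated nodes. By \eqref{eq:even} its minimum degree is at least $2$. Every edge of $A$ is a node of $\Gamma$. Also $\Gamma\subseteq I(A^+)$. Indeed, suppose that $e,f$ are consecutive in $P$ and $(e,e\cap f)\notin\hat Q$. Adjacent edges of $Q$ are consecutive in $Q$, so $e$ or $f$ lies outside $Q$, and hence $e\in A^+$.

Let $K=K(k,B)$ be a large constant, chosen below.

\medskip
\noindent\textbf{Claim 1.} {\em If $M\le Kn/L$, then the members of $\cQ$ have at most $e^{O(u)}$ different vertex sets.}

\medskip
\noindent\textbf{Claim 2.} {\em There is a constant $\eta>0$ such that if $M>Kn/L$, then $\cQ$ can be partitioned into at most
$$\exp\Big(O\Big(u\min\Big\{\frac Mn,\frac nM\Big\}+\frac{u\log L}{L}\Big)\Big)$$
subfamilies $\cQ'$, each with $|A(\cQ')|\le(1-\eta)M$.}

\medskip
The claims imply the lemma. Starting from $\cP$, apply Claim 2 as long as possible, to obtain a tree of subfamilies. Along each branch $M$ decreases geometrically, and splittings occur only for $Kn/L<M\le nL$. So a branch has $O(\log L)$ splittings, and the sum of $\min\{M/n,n/M\}$ over them is $O(1)$. The product of the numbers of parts along a branch is therefore $e^{O(u)}$. A uniformly random descent reaches each leaf with probability at least $e^{-O(u)}$, so there are $e^{O(u)}$ leaves. Claim 1 applies to each leaf.

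\medskip
\noindent\textbf{Proof of Claim 1.}
The graph $I(A^*)$ is a union of components of $I(A^+)$. By \eqref{eq:even}, the restrictions to $I(A^*)$ of the graphs $\hat P$, $P\in\cQ$, differ by elements of its cycle space. These restrictions determine $P\cap A^*$. So by \eqref{eq:beta} there are at most $2^{\beta(A^*)}=e^{O(u)}$ possibilities for $P\cap A^*$. If $x\in V(P)\setminus V(Q)$, then by \eqref{eq:active} an edge of $P$ containing $x$ lies in $A^*$, and it is not in $Q$. Thus $P\cap A^*$ determines $V(P)$.

\medskip
\noindent\textbf{Proof of Claim 2.}
The plan is to group the edges of $A\cap A^*$ into long chains, each of which acts as a single binary variable. We then show that a constant fraction of these edges can be determined from little information.

\smallskip
{\em Regular edges.} Let $\Gamma_0$ be the union of all $\hat P$, $P\in\cP$, with every edge of $F$ included as a node. Call a node {\em special} if it is an end or has degree at least $3$ in $\Gamma_0$. All other nodes have degree $2$. There are $O(u)$ ends and the cycle space has dimension $O(n/L)$. So the number of special nodes and the sum of their degrees are $O(n/L)$. Call $e\in F$ {\em regular} if no special node is within distance $2k$ of it in $\Gamma_0$. All but $O(n/L)$ edges of $F$ are regular.

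A regular edge $e$ is the middle of a sequence $e_{-k},\dots,e_0=e,\dots,e_k$ along a path of $\Gamma_0$. Each member of $\cP$ contains either none of these edges or all of them consecutively. For either direction of the sequence, the vertex $x\in e\setminus e_{-1}$ has the following property for every $P\in\cP$:
\begin{equation}\label{eq:regular}
\begin{array}{l}
\text{if $e\in P$, then the edges of $P$ containing $x$ are exactly $e_0,\dots,e_{k-1}$;}\\
\text{if $e\notin P$, then none of $e_0,\dots,e_{k-1}$ lies in $P$.}
\end{array}
\end{equation}
By \eqref{eq:active} and \eqref{eq:regular}, every regular edge of $A$ lies in $A^*$.

\smallskip
{\em Chains.} Let $t=\min\{M,n\}/L$ and $\lambda=\lceil M/t\rceil$. Then $t\ge z$ and $L\le\lambda\le L^3$. The graph $\Gamma\cap I(A^*)$ has minimum degree at least $2$, and its cycle space has dimension $O(t)$ by \eqref{eq:beta}. So it has $O(t)$ nodes of degree at least $3$, and deleting them leaves $O(t)$ paths and cycles. Read the hypergraph edges along each of these paths and cycles, and cut the resulting sequences into as few pieces of length at most $\lambda$ as possible. Call these pieces {\em chains}. Each hypergraph edge among the deleted nodes forms a chain by itself.

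There are $t'=O(t)$ chains. They are disjoint, they cover $A\cap A^*$, and consecutive edges in a chain are adjacent. Moreover, for every chain $W$,
\begin{equation}\label{eq:binary}
\text{two members of $\cQ$ agree on all edges of $W\cap A$ or disagree on all of them.}
\end{equation}
This is trivial for a chain with one edge. Otherwise $W$ lies along a path whose nodes have degree $2$ in $\Gamma$. By \eqref{eq:even}, $\hat P\triangle\hat Q$ contains all or none of the incidences of $\Gamma$ at these nodes. So $\cQ$ falls into two classes, on each of which $P\cap W$ is constant. Every edge of $W\cap A$ must distinguish the two classes, and \eqref{eq:binary} follows.

\smallskip
{\em Good edges.} If $e$ is not first in its chain, its {\em label} $x(e)$ is the vertex of $e$ outside the preceding edge of the chain. When $e$ is regular we choose the direction so that this preceding edge is $e_{-1}$. Then \eqref{eq:regular} applies to $x(e)$.

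Call $e\in A$ {\em good} if it is regular, it is not first in its chain, and $x(e)$ is neither in the first edge of that chain nor the label of another of its edges. In this case $x(e)$ enters the chain only once, so
\begin{equation}\label{eq:once}
\text{the edges of the chain of $e$ that contain $x(e)$ are among $e_0,\dots,e_{k-1}$.}
\end{equation}
In a chain $W$, exactly $d_W=|W|+k-1-|V(W)|$ edges have a label that occurs in an earlier edge of $W$. So at most $2d_W$ edges violate the condition on labels. By (T3) with all $Z_i$ empty, $\sum_Wd_W=O(M/L)$. Hence only $O(n/L+M/L)$ edges of $A$ are not good, and the implicit constant does not depend on $K$. Put $\gamma=1/(4k^2+6)$, and choose $K$ so that at most $\gamma M$ edges of $A$ are not good.

We now distinguish two cases.

\smallskip
{\em Case 1: there is a set $S$ of at least $\gamma M$ good edges such that any two members of $\cQ$ disagree on at most $2kBu/\gamma$ edges of $S$.}

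Call a chain {\em heavy} if it contains at least $\gamma M/(2t')=\Omega(L)$ edges of $S$. The heavy chains contain at least $\gamma M/2$ edges of $S$. Fix $P_0\in\cQ$. By \eqref{eq:binary}, each member of $\cQ$ disagrees with $P_0$ on $O(u/L)$ heavy chains. Partition $\cQ$ according to this set of chains. As $t'\le n$, there are at most $\exp(O(u(\log L)/L))$ parts. The members of a part $\cQ'$ agree on all heavy chains, so $|A(\cQ')|\le(1-\gamma/2)M$.

\smallskip
{\em Case 2: there is no such set.}

Fix $P\in\cQ$. Call a good edge $e$ {\em blocked} if $e\notin P$ and $x(e)\in V(P)$. We first show that at least $\gamma M$ edges are blocked.

Suppose that $|A\setminus P|<4\gamma M$. Let $S$ be the set of good edges of $P$ whose label lies in no edge of $A\setminus P$. Each vertex lies in at most $k$ edges of $P$, so $|S|\ge(1-5\gamma-4k^2\gamma)M=\gamma M$. Let $Q\in\cQ$ and $e\in S\setminus Q$. An edge of $Q$ containing $x(e)$ would lie in $P$, since $Q\subseteq P\cup A$. It would then be one of $e_0,\dots,e_{k-1}$, contrary to \eqref{eq:regular}. So $Q$ misses $x(e)$. Hence $|S\setminus Q|\le kBu$ for every $Q\in\cQ$, which puts us in Case 1. We conclude that $|A\setminus P|\ge4\gamma M$.

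Call a vertex {\em popular} if it is the label of more than $\gamma M/(Bu)$ good edges. There are at most $Bu/\gamma$ popular vertices, so each member of $\cQ$ has at most $kBu/\gamma$ edges with a popular label. As we are not in Case 1, fewer than $\gamma M$ good edges have a popular label. At most $\gamma M$ good edges have an unpopular label that is missed by $P$, and at most $\gamma M$ edges of $A$ are not good. All other edges of $A\setminus P$ are blocked, and there are at least $\gamma M$ of them.

For each blocked $e$, choose an edge $f\in P$ containing $x(e)$. Some $Q\in\cQ$ contains $e$, and by \eqref{eq:regular} the vertex $x(e)$ lies in no edge of $P\cap Q$. So $f\in A\cap A^*$ by \eqref{eq:active}. Let $\phi(e)$ be the chain containing $f$. By \eqref{eq:regular} and \eqref{eq:once}, it is not the chain of $e$, and no member of $\cQ$ contains both $e$ and $f$. For a chain $W$ let
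$$\Phi(W)=\{\phi(e):\ e\in W\text{ is blocked}\}.$$
It follows from \eqref{eq:binary} that
\begin{equation}\label{eq:force}
\text{if $Q\in\cQ$ agrees with $P$ on some chain of $\Phi(W)$, then it agrees with $P$ on $W$.}
\end{equation}

Next we show that the sets $\Phi(W)$ are large on average. By considering a random order, we can list the chains as $W_1,\dots,W_{t'}$ so that $\phi(e)$ precedes the chain of $e$ for at least $\gamma M/2$ blocked edges $e$. Apply (T3) with $Z_i=\{j<i:\ W_j\in\Phi(W_i)\}$. The blocked edges of a chain have distinct labels, so
$$\sum_i|\Phi(W_i)|+\sum_i(|W_i|+k-1)-\frac{\gamma M}{2}\ \ge\ \sum_i|W_i|-O(M/L).$$
Hence $\sum_W|\Phi(W)|\ge\gamma M/3$.

Let $\cT$ be a uniformly random set of $\lceil t'/\lambda\rceil$ chains. Let $Y$ be the number of edges of $A$ in those chains $W$ for which $\Phi(W)$ meets $\cT$. We have $|\Phi(W)|\le|W\cap A|\le\lambda$. So $\Phi(W)$ meets $\cT$ with probability at least $1-(1-1/\lambda)^{|\Phi(W)|}\ge|\Phi(W)|/(2\lambda)$. By the Cauchy--Schwarz inequality,
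$$\E Y\ge\sum_W\frac{|\Phi(W)|^2}{2\lambda}\ge\frac{(\gamma M/3)^2}{2\lambda t'}\ge2\eta M$$
for a constant $\eta\in(0,\gamma/2]$, because $\lambda t'=O(M)$. Say that $\cT$ {\em serves} $P$ if $Y\ge\eta M$. As $Y\le M$, this has probability at least $\eta$.

The chains do not depend on $P$, and $|\cQ|\le2^{nL}$. So there is a list of $n^2$ sets $\cT$ such that every $P\in\cQ$ is served by one of them. Partition $\cQ$ according to the first set $\cT$ in the list that serves $P$, and the restriction of $P$ to the chains of that set. By \eqref{eq:force}, each part $\cQ'$ has $|A(\cQ')|\le(1-\eta)M$. By \eqref{eq:binary}, there are at most $n^22^{\lceil t'/\lambda\rceil}$ parts. Finally,
$$\frac{t'}{\lambda}=O\Big(\frac{t^2}{M}\Big)=O\Big(u\min\Big\{\frac Mn,\frac nM\Big\}\Big).$$
This proves Claim 2 and the lemma.
\end{proof}

\section{Concluding Remarks}
The table shows what happens \whp\ for tight Hamilton cycles in $\Hnp$, for every $k\ge3$. Online algorithms are understood to have a fixed capacity $B\ge2$.

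\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
Range of $np$ & A cycle exists & Finding one\\
\hline\hline
$np\le(1-\delta)e$ & no \cite{DF} & impossible\\ \hline
$(1+\delta)e\le np\le c_0L^2$ & yes \cite{DF,NaS} & online and stable algorithms fail\\ \hline
$np\ge c_1L^2$ & yes & online, in polynomial time\\ \hline
\end{tabular}
\end{center}

Several questions remain.
\begin{enumerate}[(1)]
\item Does a standard average case assumption imply that every polynomial time algorithm fails when $p=o(L^2/n)$?
\item Is the threshold for online algorithms of a given capacity sharp? If so, what is the constant?
\item Is there a stable algorithm, or a deterministic polynomial time algorithm, for $p=O(L^2/n)$?
\item Is there a similar gap for the square of a Hamilton cycle in $G_{n,p}$? The analogous density is $L/\sqrt n$.
\end{enumerate}

\end{document}
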